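\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\rG}{\mathsf G}
\newcommand{\rV}{\mathsf V}
\newcommand{\rE}{\mathsf E}
\newcommand{\rF}{\mathsf F}
\newcommand{\rQ}{\mathsf Q}
\newcommand{\rT}{\mathsf T}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Pb}{\mathsf P_{\mathsf b}}
\newcommand{\Pind}{\mathsf P_{\mathsf i}}
\newcommand{\nPb}{\mathsf P_{\mathsf b}^{\bN}}
\newcommand{\nPi}{\mathsf P_{\mathsf i}^{\bN}}
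\newcommand{\rc}{\varrho_{\circ}}
\newcommand{\rb}{\varrho_{\circ\circ}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\dets}{{\det}^{*}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hol}{hol}

\title[The matrix-tree theorem for linear spanning forests]{An elementary proof of the matrix-tree theorem for linear spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassel and L\'evy proved that the Laplacian determinant of a unitary local system of any rank on a finite graph is a partition function, whose configurations are superpositions of spanning trees and cycle-rooted spanning forests. We give a short proof by linear algebra. A configuration of positive weight is built one generic vector at a time, and its decomposition into trees and cycle-rooted forests is read off from the determinant of a diagonal connection. No theory of polymatroids or of determinantal processes is needed. We also obtain the leading term of the determinant near the trivial connection from a single row reduction.
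\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

This note gives a short proof of the main theorem of Kassel and L\'evy \cite{KL}. That theorem writes the determinant of a twisted Laplacian as the partition function of a random subspace of $1$-forms, the determinantal linear spanning forest (DLSF), and identifies the configurations that contribute. In rank $1$ it reduces to the matrix-tree theorems of Kirchhoff and Forman \cite{Forman}. Kenyon \cite{Kenyon} treated $\mathrm{SU}(2)$ and asked about higher rank. The other answers to his question in \cite{KLc,KLq} are expansions whose terms need not be positive.

The proof in \cite{KL} draws on the theory of determinantal measures on Grassmannians \cite{KLg}, on Rado's theorem on independent transversals \cite{Rado}, on the theorem on sums of polymatroids \cite[Theorem 44.6]{Schrijver} and its integer version, and on the decomposition of a local system into irreducible ones. We keep the authors' plan of expanding the determinant, bounding a rank function and splitting off the flat part. Two observations let us carry it out without quoting any of these results.

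The first is that a configuration of positive weight can be built one vector at a time, because a vector in general position never spoils the rank inequalities (Lemma~\ref{lem:generic}). The second is that the combinatorial half of the theorem is a special case of its algebraic half. For a diagonal connection the determinant is a product of Kirchhoff and Forman polynomials, and factoring a monomial decomposes a configuration into trees and cycle-rooted forests (Proposition~\ref{prop:diagonal}).

Both devices have a history. Points in general position on subspaces were used by Lov\'asz \cite{Lovasz}, and the representation of a union of graphic matroids by a direct sum is standard in rigidity theory \cite{Whiteley}; see \cite[Sections 2.3 and 3.1]{Tanigawa} for both. What we add is that, together with the expansion of a determinant in principal minors, they prove the whole theorem in a few paragraphs.

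\subsection{Weights and polytopes}

Let $\rG=(\rV,\rE)$ be a finite connected graph with positive edge weights $\ul x=(x_e)$. Let $(\rF,h)$ be a unitary local system of rank $N$ on $\rG$, over $\bK=\bR$, $\bC$ or $\bH$, with differential $d_h$ and Laplacian $\Delta_h=d_h^*d_h$. Throughout,
\[k=\dim\ker d_h .\]
The local system is the orthogonal sum of $k$ trivial line bundles and of its \emph{twisted part} $(\rF'',g)$, for which $\ker d_g=0$. The DLSF is a random subspace $\rQ=\bigoplus_e\rQ_e$ of $\bigoplus_e\rF_e$, and its \emph{trace} is $\tr\rQ=(\dim\rQ_e)_{e\in\rE}$. Each $\ul m\in\bN^{\rE}$ has a weight $w_h(\ul m)\ge0$, the integral of a Gram determinant over a product of Grassmannians. Full definitions are in Section~\ref{sec:setting}.

Write $m(A)=\sum_{e\in A}m_e$, $|\ul m|=m(\rE)$ and $\ul x^{\ul m}=\prod_e x_e^{m_e}$. For $\varrho\colon2^{\rE}\to\bN$, put
\[
\Pind(\varrho)=\{\ul m\in\bR_+^{\rE}: m(A)\le\varrho(A)\text{ for all }A\subseteq\rE\},\qquad
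\Pb(\varrho)=\{\ul m\in\Pind(\varrho):|\ul m|=\varrho(\rE)\},
\]
and let $\nPi(\varrho)$ and $\nPb(\varrho)$ be their sets of integer points. We use three functions $\varrho$, each additive over the connected components of an edge set. If $A\neq\varnothing$ is connected, with vertex set $\rV(A)$, and $d_h^A$ is the differential on the graph $(\rV(A),A)$, they are
\begin{gather*}
\rc(A)=|\rV(A)|-1,\qquad \rb(A)=\min(|A|,|\rV(A)|),\\
\varrho_h(A)=\rk d_h^A=N|\rV(A)|-\dim\ker d_h^A .
\end{gather*}
The first two are the circular and bicircular rank functions.

\subsection{The partition function and its support}

Let $\dets$ denote the product of the non-zero eigenvalues, and $\rT(\ul x)$ the generating polynomial of spanning trees. The main theorem is the following \cite[Theorems 1.3, 6.4 and 6.5]{KL}.

\begin{theorem}\label{thm:mtt}
We have
\begin{align}
\dets\Delta_h&=|\rV|^k\,\rT(\ul x)^k\sum_{\ul m\in\nPb((N-k)\rb)}\ul x^{\ul m}\,w_g(\ul m),\label{eq:mtt}\\
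\det(1+t\Delta_h)&=\sum_{\ul m\in\nPi(N\rb)}t^{|\ul m|}\,\ul x^{\ul m}\,w_h(\ul m).\label{eq:char}
\end{align}
Moreover, $\dets\Delta_h$ is the partition function of the DLSF: whenever $|\ul m|=\rk d_h$,
\begin{equation}\label{eq:law}
\bP(\tr\rQ=\ul m)=\ul x^{\ul m}\,w_h(\ul m)/\dets\Delta_h .
\end{equation}
\end{theorem}

The weight in \eqref{eq:mtt} is that of the twisted part, as in the proof in \cite{KL}; see Remark~\ref{rem:weight}. For $k=N$ the sum equals $1$.

The companion result \cite[Theorems 1.1 and 1.2]{KL} describes the support $\Sigma_h$ of the law of $\tr\rQ$. A \emph{cycle-rooted spanning forest} (CRSF) is a spanning subgraph with exactly one cycle in each component. Let $\mathcal S_k\subseteq\bN^{\rE}$ be the set of sums of $k$ indicators of spanning trees and $N-k$ indicators of CRSFs.

\begin{theorem}\label{thm:support}
We have
\[
\Sigma_h=\nPb(\varrho_h)\ \subseteq\ \big(k\,\Pb(\rc)+(N-k)\,\Pb(\rb)\big)\cap\bN^{\rE}=\mathcal S_k .
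\]
The inclusion is an equality if and only if
\begin{equation}\label{eq:star}
\dim\ker(\hol_h(\gamma)-\id)=k\quad\text{for every simple cycle }\gamma. \tag{$*$}
\end{equation}
If $\bK=\bC$ or $\bH$, then among the connections with $\dim\ker d_h=k$, those satisfying \eqref{eq:star} form an open set with negligible complement.
\end{theorem}

The criterion \eqref{eq:star} is given for $k=0$ in \cite[Section 5.9]{KL}. In Section~\ref{sec:generic} we define ``negligible'' and show that the last assertion cannot be extended to $\bK=\bR$.

\subsection{Connections close to the trivial one}

Attach a skew-Hermitian $N\times N$ complex matrix $\alpha_e$ to each edge, and let $h_t$ be the connection with holonomy $e^{t\alpha_e}$ along $e$. For a cycle $\gamma=\sum_e\gamma_e\,e$, set $\alpha(\gamma)=\sum_e\gamma_e\alpha_e$. Let $\mathcal C(\rG,N)$ be the set of tuples $\ul K=(K_1,\dots,K_N)$ of connected spanning subgraphs with $N|\rV|$ edges in total, hence with total first Betti number $N$. Choose an integral basis of the cycles of each $K_j$. Let $M_\alpha(\ul K)$ be the $N\times N$ matrix which has, for each $j$ and each basis cycle $\gamma$ of $K_j$, the $j$-th column of $\alpha(\gamma)$ as a column. Changes of integral basis have determinant $\pm1$, so $|\det M_\alpha(\ul K)|$ depends on no choice.

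\begin{theorem}[{\cite[Theorem 1.4]{KL}}]\label{thm:small}
With $\ul x^{\ul K}=\prod_j\prod_{e\in K_j}x_e$, we have, as $t\to0$,
\[
\det\Delta_{h_t}=t^{2N}\sum_{\ul K\in\mathcal C(\rG,N)}|\det M_\alpha(\ul K)|^2\,\ul x^{\ul K}+O(t^{2N+1}).
\]
\end{theorem}

The original proof uses a Schur complement, a perturbation of orthogonal projections and an identity in the exterior algebra from earlier work. We replace these by a change of variables and a row reduction. The results of \cite{KL} on electrical networks and infinite graphs are not discussed here.

\subsection{Organization of the paper}

Section~\ref{sec:setting} contains the definitions. In Section~\ref{sec:expansion} we expand the determinant and decide which terms are non-zero. Theorems~\ref{thm:mtt} and~\ref{thm:support} are proved in Section~\ref{sec:trees}. Section~\ref{sec:small} proves Theorem~\ref{thm:small} and can be read separately.

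\section{Local systems and linear spanning forests}\label{sec:setting}

\subsection{Local systems}

The graph has at least one edge, and self-loops and multiple edges are allowed. Each edge $e$ is oriented once and for all, from $\ul e$ to $\ol e$. A \emph{local system} of rank $N$ consists of $N$-dimensional inner product spaces $\rF_v$ and $\rF_e$ over $\bK$, and of two isometries for each edge, $h_{e,\ul e}\colon\rF_{\ul e}\to\rF_e$ and $h_{e,\ol e}\colon\rF_{\ol e}\to\rF_e$. The holonomy along $e$ is $h_{e,\ol e}^{-1}h_{e,\ul e}$. Composing these maps and their inverses along a cycle $\gamma$ gives $\hol_h(\gamma)$. The differential maps $\Omega^0=\bigoplus_v\rF_v$ to $\Omega^1=\bigoplus_e\rF_e$ by
\[(d_hf)(e)=h_{e,\ol e}f(\ol e)-h_{e,\ul e}f(\ul e).\]

In $\Omega^1$ the inner product of $\rF_e$ is multiplied by $x_e$, and $d_h^*$ is the corresponding adjoint. We write $\Omega_1$ for the same space without the weights, and $\partial_h\colon\Omega_1\to\Omega^0$ for the unweighted adjoint of $d_h$. If $X$ acts on each $\rF_e$ as $x_e$, then $d_h^*=\partial_hX$ and $\Delta_h=\partial_hX\partial_h^*$. The trivial connection of rank $1$ is denoted by $1$.

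\begin{lemma}\label{lem:split}
An element of $\ker d_h$ is determined by its value at any one vertex. Moreover, $(\rF,h)$ is an orthogonal sum $1^{\oplus k}\oplus(\rF'',g)$ with $\ker d_g=0$.
\end{lemma}

\begin{proof}
Extend $f\in\ker d_h$ to edges by $f(e)=h_{e,\ul e}f(\ul e)=h_{e,\ol e}f(\ol e)$. Since $\rG$ is connected, for $f,f'\in\ker d_h$ the scalar $\langle f(a),f'(a)\rangle$ is the same at all vertices and edges $a$. This gives the first assertion, and a basis $f_1,\dots,f_k$ of $\ker d_h$ that is orthonormal in every fibre. The connection maps these orthonormal families to one another, so it restricts to a connection $g$ on their orthogonal complements $\rF''_a$. An element of $\ker d_g$ lies in $\ker d_h$ and is orthogonal to every $f_i$, so it is zero.
\end{proof}

\subsection{Determinants}

The determinant of a Hermitian matrix $M$ is the product of its eigenvalues, and
\begin{equation}\label{eq:det}
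\det(C^*MC)=\det(C^*C)\det M,\qquad \det(1+M)=\sum_S\det M_S,
\end{equation}
where $C$ is square and $M_S$ runs over the principal submatrices. Over $\bH$, $\det$ is Moore's determinant, for which the same facts hold \cite[Section 1.1]{Alesker}. The three fields can therefore be treated together.

\subsection{The weights and the DLSF}

Let $\Gr_{\ul m}$ be the set of subspaces $Q=\bigoplus_eQ_e$ with $Q_e\subseteq\rF_e$ and $\dim Q_e=m_e$. Let $\nu_{\ul m}$ be the measure on it that is invariant under the unitary groups of the fibres and has mass $\prod_e\binom N{m_e}$. For a basis $(u_j)$ of $Q$, orthonormal in $\Omega_1$, set as in \cite[Section 6.2]{KL}
\[
w_h(Q)=\det\big(\langle\partial_hu_i,\partial_hu_j\rangle\big)_{i,j},\qquad
w_h(\ul m)=\int_{\Gr_{\ul m}}w_h(Q)\,\mathrm d\nu_{\ul m}(Q).
\]
Thus $w_h(Q)\ge0$, and $w_h(Q)>0$ exactly when $\partial_h$ is injective on $Q$.

The law of the DLSF is $\cos^2(Q,\im d_h)\,\mathrm d\nu_{\ul m}(Q)$ on each $\Gr_{\ul m}$ with $|\ul m|=\rk d_h$. Here $\cos^2(Q,\im d_h)=\det(C^*C)$, where $C$ is the matrix of inner products in $\Omega^1$ between orthonormal bases of $\im d_h$ and $Q$. That this measure has mass $1$ will follow from Corollary~\ref{cor:law}.

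\section{The expansion of the determinant}\label{sec:expansion}

\subsection{Vectors in general position}

The next lemma is the case of subspaces in Rado's theorem \cite{Rado}. General position, in the sense of \cite{Lovasz}, gives it a direct proof of the kind sought in \cite[Section 5.3]{KL}.

\begin{lemma}\label{lem:generic}
Let $(W_e)_{e\in\rE}$ be subspaces of a finite-dimensional space $W$ over $\bK$, and set $W_A=\sum_{e\in A}W_e$. There is a linearly independent family made of $m_e$ vectors from each $W_e$ if and only if $m(A)\le\dim W_A$ for all $A\subseteq\rE$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse we use induction on $|\ul m|$, the case $\ul m=0$ being trivial. Choose $e$ with $m_e\ge1$, so that $W_e\ne0$. Finitely many proper subspaces cannot cover $W_e$, so there is a non-zero $v\in W_e$ that lies in $W_A$ only when $W_e\subseteq W_A$. Let $\pi\colon W\to W/v\bK$ be the quotient map and $\ul m'=\ul m-\one_{\{e\}}$. If $v\notin W_A$, then $\dim\pi W_A=\dim W_A\ge m'(A)$. If $v\in W_A$, then
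\[\dim\pi W_A=\dim W_{A\cup\{e\}}-1\ge m(A\cup\{e\})-1\ge m'(A).\]
By induction there is a suitable family for the spaces $(\pi W_{e'})_{e'\in\rE}$ and $\ul m'$. Lift it to the spaces $W_{e'}$ and add $v$.
\end{proof}

\subsection{Principal minors}

The identity below is a case of \cite[Proposition 3.8]{KLg}. The positivity statement is a form of Panov's criterion for mixed discriminants \cite{Panov}.

\begin{proposition}\label{prop:expansion}
We have $\det(1+t\Delta_h)=\sum_{\ul m}t^{|\ul m|}\ul x^{\ul m}w_h(\ul m)$. Moreover, $w_h(\ul m)>0$ if and only if $\ul m\in\nPi(\varrho_h)$.
\end{proposition}

\begin{proof}
Choose an orthonormal basis of each $\rF_e$. For a subset $S$ of the resulting basis of $\Omega_1$, let $Q_S$ be its span. The operators $\Delta_h=\partial_hX\partial_h^*$ and $X^{1/2}\partial_h^*\partial_hX^{1/2}$ have the same non-zero eigenvalues. By \eqref{eq:det}, therefore,
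\[
\det(1+t\Delta_h)=\sum_{\ul m}t^{|\ul m|}\ul x^{\ul m}c(\ul m),\qquad\text{where}\quad c(\ul m)=\sum_{S\,:\,Q_S\in\Gr_{\ul m}}w_h(Q_S).
\]
This holds for all positive $\ul x$, so $c(\ul m)$ does not depend on the bases. Choose them independently and uniformly at random. Each $Q_S$ in the last sum is then uniform on $\Gr_{\ul m}$, and the number of terms is the mass of $\nu_{\ul m}$. Taking expectations gives $c(\ul m)=w_h(\ul m)$.

Every $Q\in\Gr_{\ul m}$ is a $Q_S$ for some choice of bases. Hence $w_h(\ul m)>0$ if and only if $\partial_h$ is injective on some $Q\in\Gr_{\ul m}$, that is, if and only if the spaces $W_e=\partial_h\rF_e$ contain a family as in Lemma~\ref{lem:generic}. Finally, $\dim W_A=\varrho_h(A)$, because the restriction of $\partial_h$ to $\bigoplus_{e\in A}\rF_e$ is the unweighted adjoint of $d_h^A$.
\end{proof}

\begin{corollary}\label{cor:law}
We have
\begin{equation}\label{eq:top}
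\dets\Delta_h=\sum_{\ul m\in\nPb(\varrho_h)}\ul x^{\ul m}w_h(\ul m),
\end{equation}
and every term is positive. Moreover, \eqref{eq:law} holds, and $\Sigma_h=\nPb(\varrho_h)$.
\end{corollary}

\begin{proof}
Let $r=\rk d_h=\varrho_h(\rE)$. Taking the coefficient of $t^r$ in Proposition~\ref{prop:expansion} gives \eqref{eq:top}.

Let $f_1,\dots,f_r$ be an orthonormal basis of $\im\partial_h$ with $\Delta_hf_i=\lambda_if_i$, and set $\Lambda=\mathrm{diag}(\lambda_i)$. Let $Q\in\Gr_{\ul m}$ with $|\ul m|=r$, and let $(u_j)$ be a union of orthonormal bases of the $Q_e$. In $\Omega^1$, the families $(\lambda_i^{-1/2}d_hf_i)$ and $(X^{-1/2}u_j)$ are orthonormal bases of $\im d_h$ and $Q$. Their inner products are $C_{ij}=\lambda_i^{-1/2}\langle f_i,\partial_hX^{1/2}u_j\rangle$. Hence $C^*\Lambda C$ is the Gram matrix of the vectors $\partial_hX^{1/2}u_j$, and \eqref{eq:det} gives
\[\cos^2(Q,\im d_h)\,\dets\Delta_h=\ul x^{\ul m}w_h(Q).\]
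Integrating over $\Gr_{\ul m}$ yields \eqref{eq:law}, and with it the support.
\end{proof}

In \cite{KL} the DLSF is also defined for finer orthogonal splittings of the fibres. Averaging $c(\ul m)$ over the bases adapted to such a splitting shows in the same way that its trace has the law \eqref{eq:law}.

\section{Trees and cycle-rooted spanning forests}\label{sec:trees}

The points of $\nPb(\rc)$ are the indicators of spanning trees. If $\rG$ is not a tree, those of $\nPb(\rb)$ are the indicators of CRSFs. Indeed, the inequalities for single edges force $\ul m=\one_S$ for some $S\subseteq\rE$. The other inequalities say that each component of $S$ has no cycle, respectively at most one. The equality says that $|S|=|\rV|-1$, respectively $|S|=|\rV|$.

\subsection{The rank function}

Set $\varrho^{(k)}=k\rc+(N-k)\rb$.

\begin{lemma}\label{lem:rank}
We have $\varrho_h\le\varrho^{(k)}$ and $\varrho_h(\rE)=\varrho^{(k)}(\rE)$, so that $\nPb(\varrho_h)\subseteq\nPb(\varrho^{(k)})$. If \eqref{eq:star} holds, then $\varrho_h=\varrho^{(k)}$. If $\rG$ is a tree, then $k=N$.
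\end{lemma}

\begin{proof}
It is enough to consider connected sets $A\ne\varnothing$. Put $k_A=\dim\ker d_h^A$. By Lemma~\ref{lem:split}, restriction to a vertex, or to a connected subgraph, is injective on $\ker d_h^A$. Hence $k_A$ is non-increasing in $A$, and $k\le k_A\le N$.

If $A$ is a tree, counting dimensions gives $k_A\ge N|\rV(A)|-N|A|=N$. So $k_A=N$ and $\varrho_h(A)=N|A|=\varrho^{(k)}(A)$. Otherwise $A$ contains a simple cycle $\gamma$, and
\[\varrho^{(k)}(A)-\varrho_h(A)=k_A-k,\qquad k\le k_A\le k_\gamma=\dim\ker(\hol_h(\gamma)-\id).\]
Since $k_{\rE}=k$, all the assertions follow.
\end{proof}

\subsection{The matrix-tree theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mtt}]
Equation \eqref{eq:law} is part of Corollary~\ref{cor:law}. Equation \eqref{eq:char} follows from Proposition~\ref{prop:expansion}, since $\varrho_h\le\varrho^{(k)}\le N\rb$.

By Lemma~\ref{lem:split}, $\dets\Delta_h=(\dets\Delta_1)^k\det\Delta_g$. Kirchhoff's theorem states that $\dets\Delta_1=|\rV|\,\rT(\ul x)$. If $k<N$, expand $\det\Delta_g$ by \eqref{eq:top}. Lemma~\ref{lem:rank}, applied to $g$, gives $\nPb(\varrho_g)\subseteq\nPb((N-k)\rb)$, and the additional points have weight zero by Proposition~\ref{prop:expansion}. This proves \eqref{eq:mtt}.
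\end{proof}

\begin{remark}\label{rem:weight}
In \cite{KL}, the weight in \eqref{eq:mtt} is written $w_h$, but the proof computes it on the twisted part. This reading is necessary when $0<k<N$. Take two vertices joined by two edges of weights $x$ and $y$, and $h=1\oplus g$, where $g$ has rank $1$ and holonomy $-1$ around the cycle. Then $\Delta_1$ has eigenvalues $0$ and $2x+2y$, and $\Delta_g$ has eigenvalues $2x$ and $2y$. Hence $w_g(1,1)=4$, whereas $w_h(1,1)=12$.
\end{remark}

\subsection{A diagonal connection}

\begin{proposition}\label{prop:diagonal}
We have $\mathcal S_k=\big(k\,\Pb(\rc)+(N-k)\,\Pb(\rb)\big)\cap\bN^{\rE}=\nPb(\varrho^{(k)})$.
\end{proposition}

\begin{proof}
The first set is contained in the second by convexity, and the second in the third by adding the defining inequalities. It remains to show that $\nPb(\varrho^{(k)})\subseteq\mathcal S_k$.

Number the edges $1,2,\dots$, and let $z$ be a complex connection of rank $1$ with holonomy $\exp(i2^{-j})$ along the $j$-th edge. Its holonomy around a simple cycle is $e^{i\theta}$ with $0<|\theta|<1$, which is not $1$. Lemma~\ref{lem:rank}, in rank $1$, gives $\varrho_1=\rc$ and $\varrho_z=\rb$. The diagonal connection $\delta=1^{\oplus k}\oplus z^{\oplus(N-k)}$ therefore satisfies
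\[\varrho_\delta=\varrho^{(k)}\qquad\text{and}\qquad\dets\Delta_\delta=(\dets\Delta_1)^k\,(\dets\Delta_z)^{N-k}.\]
Let $\ul m\in\nPb(\varrho^{(k)})$. By Corollary~\ref{cor:law}, the monomial $\ul x^{\ul m}$ occurs in $\dets\Delta_\delta$. It is thus a product of $k$ monomials of $\dets\Delta_1$ and $N-k$ monomials of $\dets\Delta_z$. By \eqref{eq:top}, their exponents lie in $\nPb(\rc)$ and $\nPb(\rb)$ respectively. Since $\rG$ is not a tree when $k<N$, this says that $\ul m\in\mathcal S_k$.
\end{proof}

\subsection{The support and generic connections}\label{sec:generic}

By Lemma~\ref{lem:split}, a connection with $\dim\ker d_h=k$ is given by its flat part and by a connection $g$ on the orthogonal complement. Once the flat part is fixed, $g$ ranges over an open subset of a product of unitary groups of rank $N-k$, with two factors for each edge. We call a set of such connections \emph{negligible} if, for \emph{every} flat part, the corresponding set of $g$ has Haar measure zero. For $k=0$ this is the notion of \cite[Section 5.9]{KL}. For $k>0$, where no measure is specified in \cite{KL}, it gives measure zero whatever measure is put on the flat parts.

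\begin{proof}[Proof of Theorem~\ref{thm:support}]
Corollary~\ref{cor:law}, Lemma~\ref{lem:rank} and Proposition~\ref{prop:diagonal} give the displayed relations, with equality under \eqref{eq:star}.

Conversely, suppose that $\Sigma_h=\mathcal S_k$. Let $\gamma$ be a simple cycle, seen as a set of edges, and let $e\in\gamma$. Extend $\gamma\setminus\{e\}$ to a spanning tree $T$. Then $\ul m=k\one_T+(N-k)\one_{T\cup\{e\}}$ belongs to $\Sigma_h$, so
\[N|\gamma|-k=m(\gamma)\le\varrho_h(\gamma)=N|\gamma|-k_\gamma .\]
As $k_\gamma\ge k$, we obtain \eqref{eq:star}.

For the last assertion we may assume $k<N$, since \eqref{eq:star} always holds when $k=N$. Among the connections with $\dim\ker d_h=k$, condition \eqref{eq:star} says that finitely many operators $\hol_h(\gamma)-\id$ have rank at least $N-k$. This is an open condition. Equivalently, each $\hol_g(\gamma)-\id$ is invertible. If $g$ is Haar distributed, then $\hol_g(\gamma)$ is Haar distributed on $\mathrm U(N-k)$ or $\mathrm{Sp}(N-k)$, because $\gamma$ uses no edge twice. On this connected group, the real-analytic function $u\mapsto\det_{\bR}(u-\id)$ is non-zero at $-\id$, hence almost everywhere.
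\end{proof}

\begin{remark}
The last assertion fails over $\bR$. Take $N=1$ and one vertex with two self-loops. The holonomies $(1,-1)$ occur with probability $1/4$. They give $k=0$ and $\Sigma_h=\{(0,1)\}$, whereas $\mathcal S_0=\{(1,0),(0,1)\}$.
\end{remark}

\section{Infinitesimal connections}\label{sec:small}

In this section all the fibres are $\bC^N$, and
\[(d_{h_t}f)(e)=e^{-t\alpha_e/2}f(\ol e)-e^{t\alpha_e/2}f(\ul e).\]

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Fix a vertex $o$ and write $f=\varphi+c$, where $c\in\bC^N$ is constant and $\varphi(o)=0$. This change of coordinates on $\Omega^0$ has determinant $\pm1$. On constants, $(d_{h_t}c)(e)=-t\alpha_ec+O(t^2)$. Write the matrix of $d_{h_t}$ in the coordinates $(\varphi,c)$, and divide the $N$ columns that correspond to $c$ by $-t$. The result is $D+O(t)$, where the row of $D$ with index $(e,j)\in\rE\times\{1,\dots,N\}$ is the linear form
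\[(\varphi,c)\longmapsto\varphi_j(\ol e)-\varphi_j(\ul e)+(\alpha_ec)_j .\]
A choice of $N|\rV|$ rows is a tuple $\ul K$ of edge sets of total size $N|\rV|$, the row $(e,j)$ being chosen when $e\in K_j$. Let $D_{\ul K}$ be the corresponding square submatrix. By the Cauchy--Binet formula,
\[
t^{-2N}\det\Delta_{h_t}=\det(D^*XD)+O(t)=\sum_{\ul K}|\det D_{\ul K}|^2\,\ul x^{\ul K}+O(t).
\]

Suppose that some $(\rV,K_j)$ is disconnected. Take for $\varphi_j$ the indicator of a component that avoids $o$, and set all the other coordinates to zero. This vector lies in the kernel of $D_{\ul K}$. So only the tuples $\ul K\in\mathcal C(\rG,N)$ contribute.

For such a tuple, choose a spanning tree $T_j$ in each $K_j$. The fundamental cycles $\gamma^{e,j}$ of the edges $e\in K_j\setminus T_j$ form an integral basis of the cycles of $K_j$. Replace each such row $(e,j)$ by the signed sum of the rows $(e',j)$ along $\gamma^{e,j}$. This only adds multiples of tree rows to it, so the determinant is unchanged. The terms in $\varphi$ telescope, and the new row is $(\alpha(\gamma^{e,j})c)_j$. Since $\alpha(\gamma^{e,j})$ is skew-Hermitian, its $j$-th row is minus the adjoint of its $j$-th column. Up to the order of the rows, the matrix has become
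\[\begin{pmatrix}B&*\\0&-M_\alpha(\ul K)^*\end{pmatrix},\]
where $B$ is the direct sum of the incidence matrices of the trees $T_j$ with the column of $o$ removed. In each tree, match every vertex other than $o$ with the edge leading from it towards $o$, and order the vertices by their distance to $o$. Then $B$ is triangular with diagonal entries $\pm1$. Hence $|\det D_{\ul K}|=|\det M_\alpha(\ul K)|$.
\end{proof}

\end{document}
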